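# Tails of limit distributions of stochastic reaction networks with any number of species

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the tails of stationary distributions and quasi-stationary distributions (QSDs) of stochastic mass-action networks with any number of species, under two combinatorial conditions on the reactions of highest order. These reactions induce a flow on the simplex of species proportions. Outside one critical case, the tail is (i) factorial, with a constant given by a linear program, (ii) exponential, or (iii) bounded below by a power law. Under a stability condition and a transversality condition, we find the exact power in terms of entropy and Lyapunov exponents. Transversality holds for two species and for every structurally stable flow. We also treat networks whose highest order reactions conserve mass. There we obtain the exact exponential rate, and show that averaging over the stable states of the fast reactions can give the wrong value.

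## 1. Introduction

Molecule counts in a cell, and the sizes of interacting populations, are often modelled by continuous-time Markov chains with polynomial rates. The long run is described by a stationary distribution or, when extinction is certain, by a QSD. Following [16], we call both *limit distributions*. They can rarely be written down, so one asks for their tails, which determine the finite moments and the error made by truncating the state space.

For one species, Xu, Hansen and Wiuf [16] showed that the tail is of Conway–Maxwell–Poisson type, exponential, or sub-exponential. Their flux-balance argument relies on the order structure of the integers. For several species, work has concentrated on the existence of stationary distributions, including the recent proofs for weakly reversible networks [6, 14] and the criteria of [7].

We prove a trichotomy for any number of species (Theorem 4.1). The leading drift coefficient of the one-species theory is replaced by a function $\alpha$ on the simplex, which is averaged over the invariant measures $\mu$ of a flow. If some average is positive, the tail is heavy. Under stability and transversality, a network of order $R$ then has tail $n^{-(R-1+s)+o(1)}$, where
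$$s=\inf_{\mu:\ \alpha(\mu)>0}\frac{\text{sum of positive Lyapunov exponents of }\mu-\text{entropy of }\mu}{\alpha(\mu)}.$$
A stationary power law requires a critical balance of rate constants in one dimension. With two species it occurs on open sets of rate constants.

In chemistry, the reactions of highest order often conserve mass, so that $\alpha\equiv0$. Theorem 4.2 gives the exact exponential rate in this case. Unstable invariant sets of the fast reactions contribute to it at leading order.

The proofs compare the lattice chain, over long blocks of time, with a flow perturbed by additive errors. The comparison loses a constant per block that does not depend on the block length. Probabilities thereby become volumes, which we compute through the determinant of a difference operator.

Several ideas come from earlier work. Power-law tails caused by unstable escaping orbits were found for planar diffusions in [3, 10], and a reaction network stabilised by noise is given in [1]. The difference between Lyapunov exponents and entropy is the escape rate of Bowen and Ruelle [5] and Young [17]. Kifer [12] related topological pressure to principal eigenvalues under small noise. Our use of transversality follows Mañé [13].

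## 2. Preliminaries

### 2.1. Sets and functions

Let $d\ge2$ and fix a vector of masses $w\in(0,\infty)^d$. For $x\ge0$ put $|x|=w\cdot x$, $\langle x\rangle=\max\{|x|,1\}$ and $\theta(x)=x/|x|$. Let $\Delta=\{x\ge0:|x|=1\}$. Balls, volumes and convolutions refer to the affine hull of $\Delta$, and $\|\cdot\|$ is the Euclidean norm. The *tail* of a measure $\nu$ is $T_\nu(n)=\nu(\{x:|x|\ge n\})$. Positive constants $c,C$ may change from line to line.

### 2.2. Markov chains

A network has finitely many reactions $y_r\to y_r'$, with $y_r,y'_r\in\mathbb N_0^d$. Reaction $r$ moves the chain $X$ by $\omega_r=y_r'-y_r$ at rate
$$q_r(x)=\kappa_r\prod_i x_i(x_i-1)\cdots(x_i-y_{ri}+1),\qquad\kappa_r>0.$$
Its order is $o_r=\sum_iy_{ri}$ and its mass gain is $g_r=w\cdot\omega_r$. Put $p_r(\theta)=\kappa_r\theta^{y_r}$ and $R=\max_ro_r\ge1$. We call $r$ *leading* if $o_r=R$ and *subleading* if $o_r=R-1$. The generator is $Q=(q(x,y))$.

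Throughout, the state space is a closed set $\Gamma\cup\partial$, where $\Gamma$ is an infinite communicating class and $\partial$ is a finite closed set. If $\partial\ne\varnothing$, we assume $R\ge2$.

A *limit distribution* is a probability measure $\nu$ on $\Gamma$ of the following kind. If $\partial=\varnothing$, it solves $\nu Q=0$, and we put $\vartheta=0$. If $\partial\neq\varnothing$, it is a QSD: $\mathbb P_\nu(X_t=y)=e^{-\vartheta t}\nu(y)$ for all $y\in\Gamma$ and some $\vartheta\ge0$. In both cases $\nu Q=-\vartheta\nu$ on $\Gamma$, and $\nu>0$ there.

Let $Y$ be the chain with rates $q_r(x)/\langle x\rangle^{R-1}$. These grow at most linearly, so $Y$ does not explode, and
$$X_{\int_0^t\langle Y_u\rangle^{1-R}du}=Y_t .$$

### 2.3. The flow at infinity

Let $\Phi_t$ be the forward flow of the homogeneous vector field
$$V(x)=|x|\sum_{r\text{ leading}}p_r(\theta(x))\,\omega_r .$$
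It induces a smooth forward flow $\varphi_t\theta=\theta(\Phi_t\theta)$ on $\Delta$. Put $\alpha=w\cdot V$ on $\Delta$ and $S_t\psi=\int_0^t\psi\circ\varphi_u\,du$. Then $|\Phi_tx|=|x|e^{S_t\alpha(\theta(x))}$.

All invariant measures of $\varphi$ live on $\Lambda=\bigcap_{t\ge0}\varphi_t(\Delta)$. For an invariant probability measure $\mu$, let $h(\mu)$ be the entropy of $\varphi_1$, and let $\lambda^+(\mu)$ be the integral of the sum of the positive Lyapunov exponents. Define
$$\chi(\mu)=\lambda^+(\mu)-h(\mu),\qquad \alpha(\mu)=\int\alpha\,d\mu,\qquad P(\psi)=\sup_\mu\Big(\int\psi\,d\mu-\chi(\mu)\Big).$$
By Ruelle's inequality [4], $\chi\ge0$.

We observe $Y$ over *blocks* of length $M\ge1$. The following facts hold for fixed $M$. They are the standard estimates for density-dependent chains [8, Ch. 11], obtained from the Poisson representation, Bernstein's inequality and Gronwall's lemma.

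**(F1)** For each $b>0$, $\mathbb E_x\sup_{t\le M}\langle Y_t\rangle^b\le C\langle x\rangle^b$. For $0\le u\le|x|^{1/2}$,
$$\mathbb P_x\Big(\sup_{t\le M}\|Y_t-\Phi_tx\|>u|x|^{1/2}\Big)\le Ce^{-cu^2}.$$

**(F2)** If $|x|\to\infty$ and $\theta(x)\to\theta$, then $|x|^{1/2}(\theta(Y_M)-\varphi_M\theta(x))$ converges in law to $N(0,\Sigma_M(\theta))$, where
$$\Sigma_M(\theta)=\int_0^Me^{-S_t\alpha(\theta)}B_t\,a(\varphi_t\theta)B_t^{\mathsf T}dt,\qquad B_t=D\varphi_{M-t}(\varphi_t\theta),$$
$$a(\theta)=\sum_{r\text{ leading}}p_r(\theta)(\omega_r-g_r\theta)(\omega_r-g_r\theta)^{\mathsf T}.$$
Jointly, the numbers of firings of the subleading reactions converge to Poisson variables with means $S_Mp_r(\theta)$, independent of each other and of the Gaussian limit. With probability tending to one, no reaction of lower order fires.

A block started at $x$ is *$\eta$-good* if $\sup_{t\le M}\|Y_t-\Phi_tx\|\le\eta|x|$. For $\eta$ small in terms of $M$, a good block satisfies
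$$\big|\log|Y_t|-\log|\Phi_tx|\big|+\|\theta(Y_t)-\varphi_t\theta(x)\|\le C_M\eta\le1,\qquad t\le M.\tag{2.1}$$

## 3. Identities for limit distributions

Let $\nu$ be a limit distribution and put $\tilde\nu(x)=\langle x\rangle^{R-1}\nu(x)$. Since $\nu Q\le0$, the measure $\tilde\nu$ is subinvariant for the generator of $Y$, hence for its semigroup [2]:
$$\tilde\nu(A)\ge\sum_x\tilde\nu(x)\,\mathbb P_x(Y_t\in A),\qquad A\subseteq\Gamma,\ t\ge0.\tag{3.1}$$
This holds even if $X$ explodes. Upper bounds will come from the following identity. Let $\tau_K$ be the hitting time of $K$ by $X$.

**Proposition 3.1.** *Suppose that $H\ge1$, $\rho<1$, and $\mathbb E_xH(Y_M)\le\rho H(x)$ for all large $x$. If $\partial\ne\varnothing$, suppose also that $H\le C\langle x\rangle^b$ for some $b>0$. Then $X$ is non-explosive, and positive recurrent if $\partial=\varnothing$. Let $\nu$ be a limit distribution and $K=\{|x|\le n\}$, with $n$ large. For every $F\ge0$ vanishing on $K$,*
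$$\nu(F)=\sum_{x\in K\cap\Gamma}\sum_{z\notin K}\nu(x)q(x,z)\,\mathbb E_z\int_0^{\tau_K}e^{\vartheta t}F(X_t)\,dt.\tag{3.2}$$
*Moreover, $\tilde\nu(F)<\infty$ whenever $F\ge0$ and $\sup_{t\le M}\mathbb E_xF(Y_t)\le CH(x)$.*

*Proof.* Let $\kappa$ be the first $k$ with $Y_{kM}\in K$. Then $\mathbb E_x[H(Y_{kM});k<\kappa]\le\rho^kH(x)$. So $K$ is hit in finite mean time, which gives non-explosion and positive recurrence.

Suppose $\partial\ne\varnothing$. The function $J=H^{-1/(2b)}$ satisfies $c\langle x\rangle^{-1/2}\le J\le1$. By Jensen's inequality, $\mathbb E_xJ(Y_M)\ge\rho^{-1/(2b)}J(x)$ off $K$. Hence $\mathbb E_x\sum_{k<\kappa}J(Y_{kM})\le C$.

By (F1) and $R\ge2$, a block started at $x\notin K$ lasts a mean $X$-time of at most $C/|x|\le Cn^{-1/2}J(x)$. Thus $\sup_x\mathbb E_x\tau_K\le Cn^{-1/2}$. The Markov property then gives $\sup_x\mathbb E_xe^{2\vartheta\tau_K}<\infty$ for large $n$.

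In both cases, therefore, $e^{\vartheta t}\mathbb P_\nu(\tau_K>t)\to0$. Decompose $\nu(y)=e^{\vartheta t}\mathbb P_\nu(X_t=y)$ at the last exit from $K$, and let $t\to\infty$. This yields (3.2).

Finally, apply (3.2) to $\langle\cdot\rangle^{R-1}F\mathbf 1_{K^c}$ and change time. The expectation is at most $C\sum_k(\rho e^{\vartheta Mn^{1-R}})^kH(z)$, which is finite for large $n$. ∎

## 4. Asymptotic tails of limit distributions

We use the following assumptions.

**(A1)** For every non-empty proper set $I$ of species, some leading reaction has all its reactants in $I$ and a product outside $I$.

**(A2)** The vectors $\omega_r$ of the leading reactions span $\mathbb R^d$.

**(A2)′** The vectors $\omega_r$ of the leading reactions span the hyperplane $\{w\cdot\omega=0\}$.

**(A3)** There is $\lambda>0$ such that, at every point of $\Lambda$, each tangent vector is a sum $v+v'$ with $\|D\varphi_tv\|\le e^{o(t)}$ and $\|D\varphi_{-t}v'\|=O(e^{-\lambda t})$ as $t\to\infty$.

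Assumptions (A1) and (A2) do not involve the rate constants, and they persist when reactions of order at most $R$ are added.

Along $\Phi$, a positive coordinate stays positive, and a product of positive reactants becomes positive at once. So (A1) implies that $\varphi_t(\Delta)$ lies in the interior of $\Delta$ for $t>0$. In particular, $\Delta_0=\varphi_1(\Delta)$ is a compact, forward invariant neighbourhood of $\Lambda$ in the interior.

Define
$$\alpha_{\max}=\max_\mu\alpha(\mu),\qquad s=\inf_{\alpha(\mu)>0}\frac{\chi(\mu)}{\alpha(\mu)},$$
$$c_*=\min\Big\{\sum_r(R-o_r)m_r:\ m_r\ge0,\ \sum_rm_r\omega_r\in\Delta\Big\}.$$

**Theorem 4.1.** *Assume (A1) and (A2), and let $\nu$ be a limit distribution.*

1. *If $c_*>0$, then $\alpha_{\max}<0$ and $T_\nu(n)=\exp(-(c_*+o(1))\,n\log n)$.*
2. *If $c_*=0$ and $\alpha_{\max}<0$, then $e^{-Cn}\le T_\nu(n)\le e^{-cn}$ for large $n$.*
3. *If $\alpha_{\max}>0$, then $T_\nu(n)\ge n^{-(R-1+s)-o(1)}$. If also (A3) holds and $P(p\alpha)<0$ for some $p>0$, then*
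$$T_\nu(n)=n^{-(R-1+s)+o(1)}.$$

*Under the hypotheses of (1), of (2), or of the second part of (3), the chain is non-explosive. It is positive recurrent if $\partial=\varnothing$.*

For networks whose leading reactions conserve mass, put
$$\psi_\beta=\sum_{r\text{ subleading}}(e^{\beta g_r}-1)\,p_r,\qquad\beta_*=\sup\{\beta\ge0:P(\psi_\beta)\le0\}\in[0,\infty].$$

**Theorem 4.2.** *Assume (A1), (A2)′ and $\partial=\varnothing$. Every stationary distribution satisfies $\liminf n^{-1}\log T_\nu(n)\ge-\beta_*$. If also (A3) holds and $P(\psi_\beta)<0$ for some $\beta>0$, then the chain is non-explosive and positive recurrent, and*
$$\lim_{n\to\infty}n^{-1}\log T_\nu(n)=-\beta_*.$$

**Corollary 4.3.** *Assume (A1), (A2) and $\alpha_{\max}\neq0$. Every limit distribution has either a finite exponential moment or an infinite polynomial moment, according as $\alpha_{\max}<0$ or $\alpha_{\max}>0$.*

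Some remarks follow.

- For $d=2$, (A3) follows from (A1). The flow has finitely many equilibria, and (A3) is clear at each of them. At other points the tangent line is spanned by the vector field, whose forward images are bounded.
- In any dimension, (A3) holds for Axiom A flows with strong transversality, that is, for the $C^1$ structurally stable flows [9]. Take $v$ tangent to the stable manifold of the orbit and $v'$ tangent to the strong unstable manifold.
- For Axiom A flows, $\chi$ is lower semicontinuous and vanishes only on mixtures of the Sinai–Ruelle–Bowen measures of the attractors [5]. By compactness, the hypotheses on $P$ then hold if every attractor loses mass on average. This means that $\alpha$, respectively $\sum_{r\text{ subleading}}g_rp_r$, has negative integral for each of these measures.
- We do not determine the constant in (2), treat $\alpha_{\max}=0$ beyond Theorem 4.2, or prove the sharp upper bounds without (A3). Networks that violate (A1) are not covered.

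## 5. Applications

We take $w=(1,1)$ and write $(x,y)\in\Delta$ for the proportions of A and B.

**Example 5.1 (a robust power law).** Consider
$$3A\xrightarrow{1}B,\quad3B\xrightarrow{1}A,\quad2A+B\xrightarrow{\kappa}4A,\quad A+2B\xrightarrow{\kappa}4B,$$
together with $\varnothing\rightleftharpoons A$ and $\varnothing\rightleftharpoons B$. Then
$$\dot x=(x-y)\big((\kappa-1)xy-1\big),\qquad\alpha=(\kappa+6)xy-2 .$$
For $\kappa<2$ the tail is exponential.

For $\kappa>8$ there are two stable equilibria, at which $\alpha=(8-\kappa)/(\kappa-1)<0$. The equilibrium $x=1/2$ has Lyapunov exponent $(\kappa-5)/2$ and $\alpha=(\kappa-2)/4$. Hence the chain is positive recurrent, and
$$T_\nu(n)=n^{-(4\kappa-14)/(\kappa-2)+o(1)}.$$
All three equilibria are hyperbolic, so the power law persists when the rate constants are perturbed.

**Example 5.2 (failure of averaging).** Take the mass-conserving reactions
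$$2A+B\xrightarrow{7}3A,\quad A+2B\xrightarrow{7}3B,\quad3A\xrightarrow{1}2A+B,\quad3B\xrightarrow{1}A+2B .$$
Add $A+B\to2A+B$ and $A+B\to A+2B$, each with constant $2b$. Add $2A\to A$ and $2B\to B$, each with constant $b$, and $\varnothing\rightleftharpoons A$, $\varnothing\rightleftharpoons B$.

Here $\dot x=(x-y)(8xy-1)$. With $z=e^\beta>1$,
$$P(\psi_\beta)=\max\Big\{b(z-1)\Big(\frac12-\frac3{4z}\Big),\ b(z-1)\Big(1-\frac1{2z}\Big)-2\Big\}.$$
Averaging over the stable equilibria gives only the first term, and predicts the rate $\log(3/2)$ for every $b$. For $b>6$, the true rate is the smaller number $\log z_b$, where $z_b>1$ solves $b(z-1)(2z-1)=4z$.

**Example 5.3 (bursty reproduction).** Consider $2A\to B$, $2B\to A$, $A\to(1+j)A$, $A\to\varnothing$ and $B\to\varnothing$, with $j\ge1$ and $\partial=\{(0,0),(0,1)\}$. Then $c_*=1/j$. For all rate constants, every QSD has tail $\exp(-(1/j+o(1))\,n\log n)$.

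## 6. Proof of Theorem 4.1

### 6.1. Light tails

By linear programming duality, $c_*$ is the largest $t$ for which some vector $v\ge tw$ satisfies
$$v\cdot\omega_r\le R-o_r\quad\text{for all }r.\tag{6.1}$$
If $c_*>0$, then $v\cdot\omega_r\le0$ for every leading $r$. By (A2), at least one of these inequalities is strict. So $v\cdot V<0$ on $\Lambda$. Since $v\cdot x\asymp|x|$, it follows that $\alpha_{\max}<0$.

**Upper bounds.** Let $\alpha_{\max}<0$. Limit points of empirical measures are invariant, so $S_M\alpha\le-1$ on $\Delta$ for some $M$. By (F1), Proposition 3.1 applies with $H=\langle x\rangle$.

The function $U(x)=\int_0^M|\Phi_tx|\,dt$ is smooth, positive and homogeneous of degree one. It satisfies $V\cdot\nabla U=|\Phi_Mx|-|x|\le-|x|/2$. Taylor expansion gives, for small $\varepsilon$ and large $x$,
$$Qe^{\varepsilon U}\le e^{\varepsilon U}\big(-\tfrac\varepsilon2|x|^R+C\varepsilon^2|x|^R+C|x|^{R-1}\big)\le-\tfrac\varepsilon4|x|^Re^{\varepsilon U}.$$
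Put $W=e^{\varepsilon U}$ if $c_*=0$. If $c_*>0$, take $v\ge c_*w$ satisfying (6.1), fix $\varepsilon'\in(0,1)$, and put
$$W=\exp\big(\varepsilon U+(1-\varepsilon')(v\cdot x)\log(v\cdot x)\big).$$
The new factor does not increase under leading reactions. By (6.1), every other reaction contributes $O(|x|^{R-\varepsilon'})$ to $QW/W$.

In both cases $QW\le-(\vartheta+1)W$ for large $x$. Dynkin's formula and (3.2) give $\nu(W)<\infty$, which proves the upper bounds in (1) and (2).

**Lower bounds.** Suppose that $z=\sum_rm_r\omega_r$ has positive coordinates, with integers $m_r\ge0$. Start from a state $x_0\in\Gamma$ with large coordinates (Lemma A.1), and fire this list of reactions repeatedly.

Since $\nu Q\le0$, we have $\nu(x+\omega_r)\ge c|x|^{o_r-R}\nu(x)$ along the path. Therefore
$$\nu(x_0+jz)\ge e^{-Cj}(j!)^{-\sum_r(R-o_r)m_r}.$$
By Lemma A.1, some non-negative combination of the $\omega_r$ has positive coordinates. We may thus perturb a minimiser defining $c_*$ to obtain such a $z$ with $\sum_r(R-o_r)m_r/|z|$ arbitrarily close to $c_*$. This proves (1).

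For (2), it suffices to find $z$ using leading reactions only. If none exists, separation gives $v\ge0$, $v\ne0$, with $v\cdot\omega_r\le0$ for all leading $r$. Then $v\cdot\Phi_tx$ is non-increasing. Starting from a unit coordinate vector and using (A1), we see that every coordinate of $v$ is positive. A small multiple of $v$ satisfies (6.1), contradicting $c_*=0$.

### 6.2. Comparison over one block

In Sections 6.2 and 6.3 we assume (A1) and either (A2) or (A2)′. Then $a(\theta)$ is uniformly positive definite on $\Delta_0$. Restricting the integral in (F2) to $[0,1]$ and to $[M-1,M]$ gives
$$\Sigma_M\ge c\,D\varphi_MD\varphi_M^{\mathsf T},\qquad\Sigma_M\ge c\,e^{-S_M\alpha}I\qquad\text{on }\Delta_0,\tag{6.2}$$
where **$c$ does not depend on $M$**.

Choose $\delta=\delta(M)$ so small that $\Sigma_M(\theta)\le2\Sigma_M(z)$ and $|S_M\alpha(\theta)-S_M\alpha(z)|\le1/2$ whenever $\theta,z\in\Delta_0$ and $\|\theta-z\|\le\delta$. Call $(x,z,j,j')$ *admissible* if $\theta(x),z\in\Delta_0$ and
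$$\|\theta(x)-z\|\le\delta,\qquad\big|\log|x|-j\big|\le1,\qquad|j'-j-S_M\alpha(z)|\le3 .$$
Write $\sigma=e^{-j/2}$ and $\sigma'=e^{-j'/2}$. Let $k_\sigma^+$ and $k_\sigma^-$ be the probability densities proportional to $e^{-\|v\|/\sigma}$ and $(1-\|v\|/\sigma)^+$, respectively.

**Lemma 6.1.** *There is $C_0$, independent of $M$, such that the following hold for admissible data with $j\ge j_0(M)$ and all measurable $u\ge0$.*

*(a) Let $G$ be the event that the block is $\eta$-good. Let $e$ be the sum of independent vectors with laws $N(0,6\sigma^2\Sigma_M(z))$ and $k^+_{\sigma'}$. Then*
$$\mathbb E_x[(k^+_{\sigma'}*u)(\theta(Y_M));G]\le C_0\int_{\|v\|\le\sigma}k^+_\sigma(v)\,\mathbb Eu(\varphi_M(\theta(x)+v)+e)\,dv .$$

*(b) Let $G'$ be the event that the block is $|x|^{-1/4}$-good. Let $e$ be uniform on $\sigma\Sigma_M(z)^{1/2}B(0,1)$. Then*
$$\mathbb E_x[(k^-_{\sigma'}*u)(\theta(Y_M));G']\ge C_0^{-1}\int k^-_\sigma(v)\,\mathbb Eu(\varphi_M(\theta(x)+v)+e)\,dv .$$
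*The same holds with $e=0$ if $C_0$ is replaced by a constant $C_M$.*

*Proof.* Each side integrates $u$ against a density. Centre these densities at $\varphi_M\theta(x)$ and rescale by $\sigma$.

By compactness, it suffices to consider sequences with $j\to\infty$ along which $\theta(x)\to\theta$, $|x|e^{-j}\to t$, and $z$ and $\tau=\sigma'/\sigma$ converge. The left density is $\pi*k^\pm_\tau$, where $\pi\to N(0,\Sigma_M(\theta)/t)$ by (F2).

(a) The right density is $\pi'*k^+_\tau$, where $\pi'$ converges to
$$\pi'_\infty=\int_{\|v\|\le1}k^+_1(v)\,N(D\varphi_M(\theta)v,S)\,dv,\qquad S=6\Sigma_M(z).$$
Both $\pi$ and $\pi'$ have uniformly bounded exponential moments of each order, the former by (F1). Now
$$(\pi*k^+_\tau)(y)/k^+_\tau(y)=\int e^{(\|y\|-\|y-v\|)/\tau}\,\pi(dv).$$
The integrands lie between $e^{-\|v\|/\tau}$ and $e^{\|v\|/\tau}$, and are equicontinuous in $v$. So replacing $\pi$ or $\pi'$ by its limit changes the density by a factor that tends to one uniformly in $y$.

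It remains to compare the limits. Since $S/36\le\Sigma_M(\theta)/t\le S$, we have $N(0,\Sigma_M(\theta)/t)\le6^dN(0,S)$. By (6.2), $\|S^{-1/2}D\varphi_M(\theta)\|\le C$. Pairing $v$ with $-v$ and using $\cosh\ge1$ gives $N(0,S)\le C\pi'_\infty$. These constants do not depend on $M$.

(b) Put $\Sigma=\Sigma_M(z)$. The right density is at most $C(\det\Sigma)^{-1/2}$. By (6.2), it is supported in $E=C\Sigma^{1/2}B(0,1)$ for large $j$.

The left density converges uniformly to $N(0,\Sigma_M(\theta)/t)*k_\tau^-$. This is at least $c(\det\Sigma)^{-1/2}$ on $E$, because $\tau^2I\le C\Sigma$ by (6.2). Again the constants do not depend on $M$.

If $e=0$, the right density has a bound and a support that depend only on $M$, and the same argument applies. ∎

### 6.3. The upper bound in (3)

Write $\theta_i=\theta(Y_{iM})$. Let $G_k$ be the event that, for every $i<k$, block $i$ is $\eta$-good and $|Y_{iM}|\ge n_*$.

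**Proposition 6.2.** *Assume also (A3). Let $\psi$ be continuous with $P(\psi)<0$, and let $B>0$. There is $M$ such that, for all small $\eta$ and all large $n_*$,*
$$\mathbb E_x\Big[\exp\sum_{i<k}S_M\psi(\theta_i);\,G_k\Big]\le C\langle x\rangle^de^{-Bk}\qquad\text{for all }x,k.$$

*Proof.* Apply Lemma B.2 with $\varepsilon=-P(\psi)/2$ to obtain $\delta_0$. We choose, in this order, a large integer $M$, a small $\delta$, a small $\eta$ and a large $n_*$.

On $G_k$, the $\theta_i$ form a $C_M\eta$-pseudo-orbit of $\varphi_M$, and for $i\ge1$ they lie within $C_M\eta$ of $\varphi_M(\Delta)$. By the Markov property at time $M$, we may assume the same of $\theta_0$.

*Step I: counting itineraries.* Let $\ell_M(\theta)$ be the sum of $\log^+$ of the singular values of $D\varphi_M(\theta)$, and put $\Psi=S_M\psi-\ell_M$.

Let $\mu$ be $\varphi_M$-invariant, and let $\bar\mu$ be its average along the flow. Then $\mu$ has $\varphi_M$-entropy $Mh(\bar\mu)$, and $\int S_M\psi\,d\mu=M\int\psi\,d\bar\mu$. By subadditivity, $\int\ell_M\,d\mu\ge M\lambda^+(\bar\mu)$. The variational principle [15] therefore bounds the topological pressure of $\Psi$ for $\varphi_M$ by $MP(\psi)$.

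Hence, for some $N$, there is an $(N,\delta/2)$-spanning set over which $\exp\sum_{i<N}\Psi\circ\varphi_{iM}$ has sum at most $e^{N(MP(\psi)+1)}$. Concatenate orbit segments of its points. For small $\eta$, this gives a family $Z_k$ of sequences $(z_0,\dots,z_k)$ such that every $C_M\eta$-pseudo-orbit stays within $\delta$ of one of them, and
$$\sum_{Z_k}\exp\sum_{i<k}\Psi(z_i)\le Ce^{k(MP(\psi)+1)}.\tag{6.3}$$
Discard the sequences that $(\theta_i)$ cannot follow on $G_k$. Since $\varphi_M(\Delta)$ decreases to $\Lambda$, the remaining ones satisfy the hypothesis of Lemma B.2.

We also record the labels $j_i=\lfloor\log|Y_{iM}|\rfloor$. By (2.1), $|j_{i+1}-j_i-S_M\alpha(z_i)|\le3$. So each sequence $z$ carries at most $7^k$ label sequences.

*Step II: one itinerary.* Fix $z$ and the labels, and put $\sigma_i=e^{-j_i/2}$. Let $e_i$ be independent errors with the laws in Lemma 6.1(a). Define
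$$u_k=\mathbf 1_{B(z_k,2\delta)},\qquad u_i(\theta)=\mathbf 1_{B(z_i,2\delta)}(\theta)\,\mathbb Eu_{i+1}(\varphi_M\theta+e_i).$$
For large $n_*$, we have $\sigma_i\le\delta$, and $k^+_{\sigma_k}*u_k\ge1/2$ on $B(z_k,\delta)$. Backward induction with Lemma 6.1(a) bounds the probability of $G_k$ and this itinerary by
$$2C_0^k(k^+_{\sigma_0}*u_0)(\theta(x))\le C\langle x\rangle^dC_0^k\int u_0 .$$
Condition on the errors. For small $\delta$, Lemma B.2 gives
$$\int u_0\le C_1^{k+1}\exp\Big(\varepsilon kM-\sum_{i<k}\ell_M(z_i)\Big),$$
with $C_1$ independent of $M$.

*Step III: summation.* We may assume $|S_M\psi(\theta_i)-S_M\psi(z_i)|\le1$. By (6.3), the expectation in the proposition is at most
$$C\langle x\rangle^d\big(7e^2C_0C_1e^{MP(\psi)/2}\big)^k.$$
For large $M$, the bracket is below $e^{-B}$. ∎

The function $p\mapsto P(p\alpha)$ is convex and non-positive on $[0,s]$. By hypothesis it is negative at some point of $(0,s]$, so it is negative on $(0,s)$. Fix $p\in(0,s)$.

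By (2.1), $\langle Y_{kM}\rangle^p\le\langle x\rangle^p\exp(pk+\sum_{i<k}S_M(p\alpha)(\theta_i))$ on $G_k$. Proposition 6.2 with $B=p+2$ shows that
$$H(x)=\sum_{k\ge0}e^k\,\mathbb E_x[\langle Y_{kM}\rangle^p;G_k]$$
satisfies $\langle x\rangle^p\le H(x)\le C\langle x\rangle^{p+d}$.

For $|x|\ge n_*$, the Markov property gives $\mathbb E_x[H(Y_M);G_1]=(H(x)-\langle x\rangle^p)/e$. By (F1) and the Cauchy–Schwarz inequality, $\mathbb E_x[H(Y_M);G_1^c]\to0$ as $|x|\to\infty$.

So Proposition 3.1 applies with $\rho=1/e$ and $F=\langle x\rangle^p$, and $\nu$ has a moment of order $R-1+p$. Letting $p\uparrow s$ proves the upper bound.

### 6.4. The lower bound in (3)

By ergodic decomposition, it suffices to prove the bound with $\chi(\mu)/\alpha(\mu)$ in place of $s$, for each ergodic $\mu$ with $\alpha(\mu)>0$. Choose $M$ such that $\mu$ is ergodic for $g=\varphi_M$. This excludes only countably many values. Put $A=M\alpha(\mu)$ and fix $0<\varepsilon<A/32$.

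*Step I: reference orbits.* By Birkhoff's theorem, Lemma B.3(a) and Egorov's theorem, there is a set $E\subseteq\Lambda$ with $\mu(E)\ge1/2$ on which, for all $i$ and all large $k$,
$$|S_{iM}\alpha-iA|\le\varepsilon i+C,\qquad\varsigma(L_k)\ge e^{-\varepsilon k},\qquad\det L_kL_k^{\mathsf T}\le e^{2k(M\lambda^+(\mu)+\varepsilon)}.$$
Here $L_k$ is the difference operator of Appendix B along the orbit, and $\varsigma(L_k)$ is its least singular value.

By Katok's entropy formula [11], there is $\delta_1>0$ such that, for all large $k$, the set $E$ contains a $(k,\delta_1)$-separated set of at least $e^{k(Mh(\mu)-\varepsilon)}$ points. Fix one such point $z$ and a large constant $j_*$. Put
$$z_i=g^iz,\quad j_i=j_*+S_{iM}\alpha(z),\quad\sigma_i=e^{-j_i/2},\quad\varrho=e^{-2\varepsilon k},\quad k_0=\lceil16\varepsilon k/A\rceil .$$
Let $e_i=0$ for $i<k_0$. For $k_0\le i<k$, let the $e_i$ be independent with the laws in Lemma 6.1(b). Since $\sigma_i\le Ce^{-iA/4}$, the sequence $e=(e_i)$ satisfies $\|e\|\le Ce^{-4\varepsilon k}$.

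*Step II: volume.* For fixed errors, a sequence $z_i+v_i$ obeys $\theta\mapsto g(\theta)+e_i$ exactly when $L_kv=N(v)+e$, where $N$ is the Taylor remainder of $g$. On the ball $\|v\|\le\varrho$, the map $N$ has Lipschitz constant $O(\varrho)$, and $N(0)=0$.

Let $L_k^+$ be the pseudo-inverse, so that $\|L_k^+\|\le e^{\varepsilon k}$. For each $v^0\in\ker L_k$ with $\|v^0\|\le\varrho/2$, the map $v\mapsto v^0+L_k^+(N(v)+e)$ is a contraction of this ball when $k$ is large. Its fixed point is a solution whose projection onto $\ker L_k$ is $v^0$.

Apply Lemma B.1 with $\varepsilon_0=Ce^{-\varepsilon k}$. The initial points whose perturbed orbit stays within $\varrho$ of $(z_i)$ have volume at least
$$c\varrho^{d-1}(\det L_kL_k^{\mathsf T})^{-1/2}\ge ce^{-k(M\lambda^+(\mu)+2d\varepsilon)}.\tag{6.4}$$

*Step III: probability.* Define $u_i$ as in Proposition 6.2, using the present errors and balls of radius $\varrho$. Then $\int u_0$ is at least the right side of (6.4). The function $k^-_{\sigma_i}*u_i$ is at most one and vanishes outside $B(z_i,\varrho+\sigma_i)$.

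Suppose that $\theta_i$ lies in this ball and that block $i$ is good in the sense of Lemma 6.1(b). Then the discrepancy $|\log|Y_{iM}|-j_i|$ grows by at most $C_M(\varrho+e^{-j_i/4})$ during the block, as long as it is at most one. These increments sum to less than $1/2$ when $j_*$ and $k$ are large.

Let $\mathcal T_z$ be the event that $\|\theta_i-z_i\|\le\varrho+\sigma_i$ and $|\log|Y_{iM}|-j_i|\le1$ for all $i\le k$. Backward induction with Lemma 6.1(b) gives
$$\mathbb P_x(\mathcal T_z)\ge C_M^{-k_0}C_0^{-k}(k^-_{\sigma_0}*u_0)(\theta(x))\qquad\text{if }\big|\log|x|-j_*\big|\le1/2 .$$
These states $x\in\Gamma$ form a finite set that does not depend on $k$. By Lemma A.1, every point near $\Lambda$ is within $\sigma_0/2$ of $\theta(x)$ for one of them. Hence
$$\sum_x\tilde\nu(x)\mathbb P_x(\mathcal T_z)\ge c\,C_M^{-k_0}C_0^{-k}\int u_0 .$$

*Step IV: summation.* For large $j_*$ and $k$, we have $\varrho+\sigma_i<\delta_1/2$, so the events $\mathcal T_z$ are disjoint. By (3.1),
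$$\tilde\nu\big(\big|\log|x|-kA\big|\le2\varepsilon k\big)\ge c\,C_M^{-k_0}C_0^{-k}e^{-k(M\chi(\mu)+(2d+1)\varepsilon)}.$$
Divide by $e^{(R-1)k(A+2\varepsilon)}$ to pass from $\tilde\nu$ to $\nu$, and use the monotonicity of $T_\nu$. Letting $k\to\infty$ and then $\varepsilon\to0$, we obtain
$$\liminf_{n\to\infty}\frac{\log T_\nu(n)}{\log n}\ge-(R-1)-\frac{\chi(\mu)}{\alpha(\mu)}-\frac{\log C_0}{M\alpha(\mu)}.$$
Let $M\to\infty$. ∎

## 7. Proof of Theorem 4.2

Here $\alpha\equiv0$, and the mass of $Y$ changes at a bounded rate.

**Upper bound.** By convexity, $P(\psi_\beta)<0$ for $0<\beta<\beta_*$. Fix such a $\beta$. Let $\mathbb E^\beta$ refer to the network with rate constants $\kappa_re^{\beta g_r}$, whose leading reactions are unchanged. Girsanov's formula gives
$$\mathbb E_x[e^{\beta(|Y_{kM}|-|x|)};G_k]=\mathbb E^\beta_x\Big[\exp\int_0^{kM}\big(\psi_\beta(\theta(Y_t))+O(|Y_t|^{-1})\big)dt;\,G_k\Big].$$
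For small $\eta$ and large $n_*$, the integral is at most $k+\sum_{i<k}S_M\psi_\beta(\theta_i)$. Proposition 6.2 with $B=3$ shows that
$$H(x)=\sum_{k\ge0}e^k\,\mathbb E_x[e^{\beta|Y_{kM}|};G_k]$$
lies between $e^{\beta|x|}$ and $C\langle x\rangle^de^{\beta|x|}$.

The change of mass during a block has uniformly bounded exponential moments. So (F1) and Hölder's inequality give $\mathbb E_x[H(Y_M);G_1^c]=o(e^{\beta|x|})$. As in Section 6.3, Proposition 3.1 applies and yields $\nu(e^{\beta|x|})<\infty$.

**Lower bound.** Let $\beta>\beta_*$, and choose an ergodic $\mu$ with $\int\psi_\beta\,d\mu>\chi(\mu)$. For subleading $r$, put $u_r=e^{\beta g_r}$ and $\bar p_r=\int p_r\,d\mu$. Define
$$\gamma=\sum_r\bar p_ru_rg_r,\qquad I=\sum_r\bar p_r(u_r\log u_r-u_r+1)=\beta\gamma-\int\psi_\beta\,d\mu .$$
Then $0\le I+\chi(\mu)<\beta\gamma$. In particular, $\gamma>0$.

Take $M$ large, with $\mu$ ergodic for $\varphi_M$. For $z\in\Lambda$, write $z_i=\varphi_{iM}z$. In block $i$ we require that each subleading reaction fires exactly $\lceil u_rS_Mp_r(z_i)\rceil$ times, and that no reaction of lower order fires. This makes the masses $n_i=|Y_{iM}|$ deterministic. We also require $\|\theta_i-z_i\|\le n_i^{-1/2}$.

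Suppose the last requirement holds at time $iM$. By (F2), $n_i^{1/2}(\theta_{i+1}-z_{i+1})$ is asymptotically $N(D\varphi_M(z_i)v,\Sigma_M(z_i))$ for some $\|v\|\le1$, independently of the firing counts. By (6.2) and Stirling's formula, for $n_i\ge n(M)$ the block meets our requirements with probability at least
$$cM^{-C}(\det\Sigma_M(z_i))^{-1/2}\exp\Big(-\sum_r(u_r\log u_r-u_r+1)S_Mp_r(z_i)\Big),$$
where $c,C$ do not depend on $M$.

By Lemma B.3(b), the $\mu$-mean of minus the logarithm of this bound is at most $M(I+\lambda^+(\mu))+o(M)$. The mean gain of mass per block is $A=M\gamma+O(1)>0$.

Birkhoff's and Egorov's theorems give a set of measure at least $1/2$ on which both time averages converge uniformly. On this set $n_i\ge n_0-C$ for all $i$. For large $k$, Katok's formula provides at least $e^{k(Mh(\mu)-1)}$ points of the set that are $(k,\delta_1)$-separated.

By Lemma A.1, each of these points has a suitable starting state in one fixed finite subset of $\Gamma$ with large masses. If these masses are large enough, the corresponding events are disjoint. Now (3.1) gives
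$$\tilde\nu\big(\big||x|-kA\big|\le k\big)\ge c\exp\big(-k(M(I+\chi(\mu))+o(M))\big).$$
Let $k\to\infty$ and then $M\to\infty$. We obtain $\liminf n^{-1}\log T_\nu(n)\ge-(I+\chi(\mu))/\gamma>-\beta$. Finally, let $\beta\downarrow\beta_*$. ∎

## Appendix A. Structure of the state space

**Lemma A.1.** *Assume (A1) and either (A2) or (A2)′. The vectors $\omega_r$ generate a lattice $\mathbb L$ of rank $d$. For some $x_1$, the class $\Gamma$ contains every point of $x_1+\mathbb L$ whose coordinates are all sufficiently large.*

*Proof.* Since $\Gamma$ is infinite, some reaction changes the mass. So $\mathbb L$ has rank $d$ under (A2)′ as well. By (A1) and (F1), $\Gamma$ contains states whose coordinates are all arbitrarily large.

Choose such a state $x_0$ with $x_0+\omega_r\in\Gamma$ for every $r$. A feasible sequence of reactions remains feasible when molecules are added. Hence $x$ and $x+\omega_r$ communicate for all $x\ge x_0$ and all $r$.

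Two points of a coset of $\mathbb L$ are joined by a path with steps $\pm\omega_r$ that stays within a bounded distance of the segment between them. Take $x_1\in\Gamma$ with large coordinates. ∎

## Appendix B. Lemmas for Theorems 4.1 and 4.2

Let $m=d-1$. Given $m\times m$ matrices $B_0,\dots,B_{K-1}$, define
$$L(v_0,\dots,v_K)=(v_{n+1}-B_nv_n)_{n<K},\qquad\varsigma(L)=\inf_{\|\xi\|=1}\|L^{\mathsf T}\xi\|.$$
Let $\Pi$ be the orthogonal projection onto the $m$-dimensional space $\ker L$. The columns of $L$ that belong to $v_1,\dots,v_K$ form a unit triangular matrix. Eliminating it, and using $\det(I+BB^{\mathsf T})=\det(I+B^{\mathsf T}B)$, gives
$$\det LL^{\mathsf T}=\det\sum_{n=0}^KB^{(n)\mathsf T}B^{(n)},\qquad B^{(n)}=B_{n-1}\cdots B_0.\tag{B.1}$$

**Lemma B.1.** *Let $\mathcal D$ be a convex set of sequences, and let $F_n$ be smooth maps with $\|DF_n(v_n)-B_n\|\le\varepsilon_0\varsigma(L)$ on $\mathcal D$, where $\varepsilon_0<1$. On solutions of $v_{n+1}=F_n(v_n)$ that lie in $\mathcal D$, the map $v_0\mapsto\Pi v$ is injective. Its absolute Jacobian lies between $(1-\varepsilon_0)^{mK}(\det LL^{\mathsf T})^{1/2}$ and $(1+\varepsilon_0)^{mK}(\det LL^{\mathsf T})^{1/2}$.*

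*Proof.* Put $\Xi(v)=(v_{n+1}-F_n(v_n))_n$. Then $D\Xi=L+E$ with $\|E\|\le\varepsilon_0\varsigma(L)$.

The difference of two solutions with the same projection lies in $(\ker L)^\perp$. It is annihilated by an average of the operators $L+E$, so it vanishes.

The map $v\mapsto(\Xi(v),v_0)$ has absolute Jacobian one. The map $v\mapsto(\Xi(v),\Pi v)$ has absolute Jacobian $(\det LL^{\mathsf T})^{1/2}|\det(I+EL^+)|$, where $\|EL^+\|\le\varepsilon_0$. The required Jacobian is their quotient. ∎

**Lemma B.2.** *Assume (A1) and (A3), and put $f=\varphi_1$. For each $\varepsilon>0$ there are $\delta_0,C_1>0$ such that the following holds for all integers $M,k\ge1$.*

*Let $z_0,\dots,z_k$ be points. Put $\hat z_{iM+l}=\varphi_lz_i$ for $i<k$ and $0\le l<M$, and put $\hat z_{kM}=z_k$. Suppose that $(\hat z_n)$ is a $\delta_0$-pseudo-orbit of $f$ within $\delta_0$ of $\Lambda$. For arbitrary vectors $e_n$, the initial points of solutions of $\theta_{n+1}=f(\theta_n)+e_n$ that stay within $\delta_0$ of $(\hat z_n)$ have volume at most*
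$$C_1^{k+1}\exp\Big(\varepsilon kM-\sum_{i<k}\ell_M(z_i)\Big).$$

*Proof.* Fix $0<\gamma<\lambda$ with $m\gamma\le\varepsilon/2$. Let $K=kM$ and $B_n=e^{-\gamma}Df(\hat z_n)$.

*Step I: $\varsigma(L)\ge\varsigma_0>0$ for small $\delta_0$, uniformly in the pseudo-orbit.* First consider a true bi-infinite orbit in $\Lambda$, and a bounded solution of $\xi_{n-1}=B_n^{\mathsf T}\xi_n$.

The pairing $\xi_{n-1}\cdot v_n$ is constant along solutions of $v_{n+1}=B_nv_n$. By (A3), every such solution is a sum of one that vanishes as $n\to\infty$ and one that vanishes as $n\to-\infty$. Hence $\xi=0$.

By compactness, there is $N_0$ such that every solution $\xi$ along every orbit in $\Lambda$ satisfies $\max_{|n|\le N_0}\|\xi_n\|\ge2\|\xi_0\|$. Iterating gives exponential growth. So for some $N$,
$$\sum_{|n|\le N}\|\xi_n\|^2\ge8(2N+1)\|\xi_0\|^2 .$$
By continuity, this holds with 4 in place of 8 along pseudo-orbits, if $\delta_0$ is small.

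Now extend $(\hat z_n)$ in both directions by nearby orbits in $\Lambda$, and extend an arbitrary $\xi$ by zero. Then $(L^{\mathsf T}\xi)_n=\xi_{n-1}-B_n^{\mathsf T}\xi_n$. Comparing $\xi$ with the homogeneous solution through $\xi_j$ gives
$$4(2N+1)\|\xi_j\|^2\le2\sum_{|n-j|\le N}\|\xi_n\|^2+C\sum_{|n-j|\le N}\|(L^{\mathsf T}\xi)_n\|^2 .$$
Summing over $j$ proves the claim.

*Step II: the determinant.* Let $L_{[i]}$ be the operator of block $i$ alone. The matrices $LL^{\mathsf T}$ and $\bigoplus_iL_{[i]}L_{[i]}^{\mathsf T}$ have spectra in $[\varsigma_0^2,C]$. They differ by a matrix of rank at most $2mk$. So the ratio of their determinants is at least $C^{-k}$.

Keep only the terms $n=0$ and $n=M$ in (B.1) for each block. This gives
$$(\det LL^{\mathsf T})^{1/2}\ge C^{-k}\exp\sum_{i<k}\big(\ell_M(z_i)-m\gamma M\big).$$

*Step III: the volume.* Put $v_n=e^{-\gamma n}(\theta_n-\hat z_n)$ and $\mathcal D=\{\|v_n\|\le\delta_0e^{-\gamma n}\text{ for all }n\}$. Lemma B.1 applies with $\varepsilon_0=C\delta_0/\varsigma_0$. Shrink $\delta_0$ so that $(1-\varepsilon_0)^{-m}\le e^{\varepsilon/2}$.

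The set $\Pi\mathcal D$ lies in a ball whose radius does not depend on $K$. The change of variables formula and Step II finish the proof. ∎

**Lemma B.3.** *Let $\mu$ be ergodic for the flow.*

*(a) Suppose $\mu$ is also ergodic for $g=\varphi_M$, and let $L_k$ be the operator with $B_i=Dg(g^iz)$ for $i<k$. For $\mu$-almost every $z$,*
$$\log\det L_kL_k^{\mathsf T}\le2kM\lambda^+(\mu)+o(k),\qquad\varsigma(L_k)\ge e^{-o(k)}.$$

*(b) If $\alpha\equiv0$, then $\int\log\det\Sigma_M\,d\mu\le2M\lambda^+(\mu)+o(M)$ as $M\to\infty$.*

*Proof.* (a) Apply Hadamard's inequality to (B.1) in an Oseledets basis. This gives the first bound.

For the second, let $\Pi^u$ be the Oseledets projection onto the directions with positive exponents. Fix $\varepsilon>0$. The standard tempering of the Oseledets estimates [4] gives a finite function $C(z)$ with $C(g^iz)\le C(z)e^{\varepsilon i}$ and, for $n\ge0$,
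$$\|Dg^n(z)(I-\Pi^u)\|\le C(z)e^{\varepsilon n},\qquad\|Dg^{-n}(z)\Pi^u\|\le C(z).$$
With derivatives and projections evaluated at $g^{l+1}z$, the formula
$$v_n=\sum_{l<n}Dg^{n-l-1}(I-\Pi^u)e_l-\sum_{n\le l<k}Dg^{n-l-1}\Pi^ue_l$$
defines a right inverse of $L_k$. Its norm is at most $(k+1)C(z)e^{2\varepsilon k}$.

(b) Put $y=\varphi_Mz$, which also has law $\mu$. Then
$$\Sigma_M(z)\le C\int_0^MG_u^{\mathsf T}G_u\,du,\qquad G_u=(D\varphi_{-u}(y))^{-\mathsf T}.$$
The cocycle $G_u$ has the same Lyapunov exponents as $D\varphi_u$. By Hadamard's inequality, the logarithm of the determinant of the right side is at most $2M\lambda^+(\mu)+o(M)$ for almost every $y$. It is uniformly $O(M)$, so we may integrate. ∎
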